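\documentclass{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spread}{\operatorname{sp}}

\begin{document}

\title[Kazhdan distance for arbitrary discrete groups]{Critical exponents and Kazhdan distance for arbitrary discrete groups in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougall proved that normal subgroups of a convex cocompact group $\Gamma_0$ have critical exponents uniformly below $\delta_{\Gamma_0}$ exactly when their Kazhdan distances are uniformly positive. We treat all subgroups $\Gamma$ of any non-elementary discrete group $\Gamma_0$ acting on a pinched Hadamard manifold. We define a Kazhdan distance $\K(\Gamma)$ by means of pressure and show that $\delta_{\Gamma_0}-\delta_\Gamma\ge c\,\K(\Gamma)^2$, with $c$ independent of both groups. The reverse bound $\delta_{\Gamma_0}-\delta_\Gamma\le C\,\K(\Gamma)$ holds for all subgroups as soon as it holds for the trivial one, and in particular whenever $\delta_{\Gamma_0}$ exceeds half the volume entropy. Both exponents and the threshold are optimal.
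\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a pinched Hadamard manifold, scaled so that its sectional curvatures are at most $-1$, and $o\in X$ is a base point. For an isometry $g$, put $|g|=d(o,go)$ and let $\gamma_g$ be the unit speed geodesic from $o$ to $go$. The \emph{critical exponent} of a subset $\Gamma$ of a discrete group of isometries, and the \emph{volume entropy} of $X$, are
\[
\delta_\Gamma=\limsup_{R\to\infty}\frac{\log\#\{g\in\Gamma:|g|\le R\}}R,\qquad
h_X=\limsup_{R\to\infty}\frac{\log\sup_x\mathrm{Vol}\,B(x,R)}R .
\]
Let $\Gamma_0$ be a non-elementary discrete group of isometries and write $\delta_0=\delta_{\Gamma_0}$, so that $0<\delta_0\le h_X$. For $\Gamma\le\Gamma_0$, let $\pi$ be the representation of $\Gamma_0$ on $\ell^2(\Gamma_0/\Gamma)$. Its \emph{Kazhdan distance} with respect to a finite set $A\subset\Gamma_0$ is
\[
\kappa_A(\Gamma)=\inf_{\|v\|=1}\max_{a\in A}\|\pi(a)v-v\|.
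\]
Dougall \cite{Dougall} showed that if $\Gamma_0$ is convex cocompact, $A$ generates $\Gamma_0$, and $\mathcal N$ is a family of normal subgroups, then
\begin{equation}\label{old}
\sup_{\Gamma\in\mathcal N}\delta_\Gamma<\delta_0\iff\inf_{\Gamma\in\mathcal N}\kappa_A(\Gamma)>0.
\end{equation}
Coulon, Dougall, Schapira and Tapie \cite{CDST} extended this theory to strongly positively recurrent groups, and gave counterexamples outside that class. For a general group, the geodesics responsible for the growth can avoid the compact region that a finite set $A$ sees. We therefore measure almost invariance along those geodesics.

\begin{definition}
A \emph{$\Gamma$-section} is a Borel map $F$ from $X$ to the non-negative unit vectors of $\ell^2(\Gamma_0/\Gamma)$ with $F(gx)=\pi(g)F(x)$ for all $g\in\Gamma_0$. For $r\ge2$, its \emph{oscillation} is $\omega^r_F(x)=\operatorname{diam}F(B(x,r))$. The \emph{pressure} associated to a bounded $\Gamma_0$-invariant Borel function $\varphi\ge0$ on $X$ is
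\[
P(-\varphi)=\limsup_{R\to\infty}\frac1R\log\sum_{g\in\Gamma_0,\ |g|\le R}\exp\Big(-\int_{\gamma_g}\varphi\Big)\in[0,\delta_0].
\]
The \emph{dynamical Kazhdan distance} of $\Gamma$ at scale $r$ is
\[
\K_r(\Gamma)=\inf\{\delta_0-P(-\omega_F^r):F\text{ is a $\Gamma$-section}\}.
\]
\end{definition}

The scale $r$ takes the place of $A$. When $\Gamma_0$ is convex cocompact and $r$ is large, $\K_r$ and $\kappa_A$ agree up to multiplicative constants (Remark \ref{cc}). Our main theorem assumes neither finite generation nor any form of recurrence.

\begin{theorem}\label{main}
Let $\Gamma_0$ be any non-elementary discrete group of isometries of $X$, and let $r\ge2$.
\begin{enumerate}[(i)]
\item There is $c>0$, depending only on $X$ and $r$, such that
\[
\delta_0-\delta_\Gamma\ge c\,\K_r(\Gamma)^2\quad\text{for every }\Gamma\le\Gamma_0.
\]
\item The following are equivalent:
\begin{enumerate}[(a)]
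\item $\K_r(\{1\})>0$;
\item there is $C$ such that $\delta_0-\delta_\Gamma\le C\,\K_r(\Gamma)$ for every $\Gamma\le\Gamma_0$;
\item for every family $\mathcal N$ of subgroups of $\Gamma_0$,
\[
\sup_{\Gamma\in\mathcal N}\delta_\Gamma<\delta_0\iff\inf_{\Gamma\in\mathcal N}\K_r(\Gamma)>0.
\]
\end{enumerate}
\item These conditions hold whenever $\delta_0>h_X/2$, and then $C$ depends only on $X$, $r$ and $\delta_0-h_X/2$.
\end{enumerate}
\end{theorem}

The powers of $\K_r$ cannot be improved, and (iii) fails for a Fuchsian group with $\delta_0=1/2$ (Proposition \ref{sharp}).

Part (i) turns local information into a growth gap. Put $A(x)=\{g\in\Gamma_0:d(x,gx)<r\}$. Every $\Gamma$-section satisfies $\omega_F^r(x)\ge\kappa_{A(x)}(\Gamma)$. So if $0<\kappa\le\delta_0$ and $\kappa_{A(x)}(\Gamma)\ge\kappa$ along all the $\gamma_g$, then $\delta_0-\delta_\Gamma\ge c\kappa^2$, with $c$ independent of both groups.

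The theorem also gives \eqref{old}, with the classical distance, for a larger class of groups. For a discrete group $G$ and a non-empty compact set $K\subset X$, let $G_K$ be the set of $g\in G$ for which some geodesic from $K$ to $gK$ meets $GK$ only in $K\cup gK$. The \emph{entropy at infinity} is $\delta_G^\infty=\inf_K\delta_{G_K}$, and $G$ is \emph{strongly positively recurrent} if $\delta_G^\infty<\delta_G$.

\begin{corollary}\label{normal}
Suppose that $\Gamma_0$ is normal in a discrete group $G$ and that $\delta_0>\delta_G^\infty$. Then the conditions of Theorem \ref{main}(ii) hold for large $r$, and for each finite $A\subset\Gamma_0$ there is $c_A>0$ with
\[
\delta_0-\delta_\Gamma\ge c_A\inf_{g\in G}\kappa_A(g^{-1}\Gamma g)^2\quad\text{for every }\Gamma\le\Gamma_0.
\]
If a family $\mathcal N$ of subgroups of $\Gamma_0$ is invariant under conjugation by $G$, then $\sup_{\mathcal N}\delta_\Gamma<\delta_0$ if and only if $\inf_{\mathcal N}\kappa_A(\Gamma)>0$ for some finite $A\subset\Gamma_0$.
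\end{corollary}

Taking $G=\Gamma_0$ recovers the strongly positively recurrent case, with a rate. If $G$ is convex cocompact then $\delta_G^\infty=0$, so $\Gamma_0$ may be any infinite normal subgroup. When $G/\Gamma_0$ is non-amenable, such a $\Gamma_0$ is even of convergence type \cite{DS,MYJ}.

\section{History and background}

Brooks \cite{Brooks} related amenability of a covering to the bottom of the spectrum of the Laplacian. For a compact base, Sunada \cite{Sunada} compared the bottom of the spectrum with $\kappa_A^2$. Polymerakis \cite{Pol} proved the amenability criterion whenever the bottom of the spectrum of the base lies below its essential spectrum. In constant curvature, Sullivan's formula \cite{Sullivan} translates such results into statements about critical exponents above $h_X/2$.

In variable curvature, Roblin \cite{Roblin} proved that normal subgroups with amenable quotient have full exponent. Dougall and Sharp \cite{DS}, building on Stadlbauer \cite{Stadlbauer}, proved the converse for convex cocompact groups, and \eqref{old} is the uniform version of their theorem. Coulon, Dal'Bo and Sambusetti \cite{CDS} removed normality for hyperbolic groups acting on Cayley graphs or cocompactly on CAT$(-1)$ spaces.

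The closest earlier work is \cite{CDST}. It shows that, for a strongly positively recurrent action on a proper Gromov hyperbolic space, $\delta_\Gamma=\delta_0$ exactly when $\Gamma$ is co-amenable, and it obtains a uniform version using ultralimits. The spaces there are more general than ours, and we make no claim about them. The gain here is in the class of groups and in the estimates. For subgroups normal in $G$, Corollary \ref{normal} is an analogue of Kesten's theorem on spectral radii of quotients \cite{Kesten}.

The definition of $\K_r$ is suggested by the Laplacian. For a unit section $F$ one has $\|\nabla(fF)\|^2=|\nabla f|^2+f^2\|\nabla F\|^2$, so passing to a cover acts like adding a potential on the base. Several tools in the proofs are borrowed. Relative entropy with respect to Patterson--Sullivan measures is used by Otal and Peign\'e \cite{OP}, following Ledrappier. Lemma \ref{concat} is a free semigroup construction of the kind in \cite{BJ}. Lemma \ref{boundary} is the usual proof that the boundary action is amenable \cite{Kaim}. The decomposition into excursions in Section \ref{deduce} follows \cite{ST,CDST}.

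\section{Gromov products, sections and pressure}

Balls $B(x,r)$ are open, and $\Sh_R=\{g\in\Gamma_0:R\le|g|<R+1\}$ for integers $R$. Unless stated otherwise, $C$ denotes a constant depending only on $X$ and $r$. Put
\[
(y|z)_x=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big),\qquad\varrho_x(y,z)=e^{-(y|z)_x}.
\]
The Gromov product is $1$-Lipschitz in each of the three points, and $(y|z)_x+(x|z)_y=d(x,y)$. We use the following facts.

\begin{enumerate}[(G1)]
\item The function $\varrho_x$ extends continuously to $X\cup\partial X$ and satisfies the triangle inequality \cite[Theorems 4.2 and 5.1]{NS}.
\item If $(y|z)_x\ge u\ge0$, the points at distance $u$ from $x$ on $[x,y]$ and $[x,z]$ are at most $2\log3<3$ apart, by (G1). Hence $y$ is within $(x|z)_y+3$ of $[x,z]$.
\item Balls of a given radius have volumes bounded above and below. Fix a maximal $1$-separated set $Z\subset X$. For $h>h_X$, a ball of radius $T$ contains at most $C(h)e^{hT}$ points of $Z$.
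\item Asymptotic rays converge exponentially after a shift of time. Two segments with corresponding endpoints at most $L$ apart are, after a shift of time, less than $1$ apart outside $C(L)$-neighbourhoods of their ends.
\item Given $y_0,\dots,y_m$, put $L_j=(y_{j-1}|y_{j+1})_{y_j}$ and $L_0=L_m=0$. If $d(y_j,y_{j+1})\ge L_j+L_{j+1}+3$ for all $j$, then $(y_i|y_l)_{y_j}\le L_j+1$ for $i<j<l$, and so
\[
d(y_0,y_m)\ge\sum_jd(y_j,y_{j+1})-2\sum_{0<j<m}(L_j+1).
\]
Indeed, by induction on $l-i$, both $(y_i|y_{j-1})_{y_j}$ and $(y_l|y_{j+1})_{y_j}$ are at least $L_j+2$, and (G1) applies.
\end{enumerate}
Since $\omega^r_F(y)\le\omega_F^{r+1}(x)$ when $d(x,y)<1$, (G4) shows that $\K_r$ for one base point is at most $\K_{r+1}$ for any other.

Sections always exist. Given a unit vector $v\ge0$, let $F_v(x)^2$ be the average of $(\pi(g)v)^2$ over those $g\in\Gamma_0$ which minimise $d(x,go)$. Here and below, products of vectors are taken coordinatewise. Minkowski's inequality gives
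\begin{equation}\label{Fv}
\|F_v(x)-v\|\le\max\{\|\pi(g)v-v\|:|g|\le2d(o,x)\}.
\end{equation}

The next two lemmas pass between pressure and finite sets of geodesics.

\begin{lemma}\label{concat}
There is $C_0$, depending only on $\Gamma_0$ and $o$, with the following property. Let $R\ge C_0$, $\beta\in\{1,2\}$ and $\varnothing\ne S\subset\Sh_R$. If a section $F$ satisfies $\int_{\gamma_g}(\omega_F^{r+1})^\beta\le E$ for all $g\in S$, then
\[
P\big(-(\omega^r_F)^\beta\big)\ge\frac{\log\#S-E-C_0}{R+C_0}.
\]
\end{lemma}

\begin{proof}
Let $f_1,f_2,f_3$ be high powers of hyperbolic elements of $\Gamma_0$ with disjoint fixed point sets. There is $L$, independent of the power, such that $\varrho_o(f_io,f_jo)$ and $\varrho_o(f_i^{-1}o,f_j^{-1}o)$ are at least $2e^{-L}$ for $i\ne j$. By (G1), for each $g$, each of the inequalities
\[
(g^{-1}o|f_io)_o\le L,\qquad(f_i^{-1}o|go)_o\le L
\]
fails for at most one $i$. So there are $f=f_i$ and a subset $S'$, containing a fixed proportion of $S$, such that both hold on $S'$ and the points $go$, $g\in S'$, are more than $4(L+4)+1$ apart.

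Take $R,|f|\ge2L+3$. If $g=g_1f\cdots g_mf$ with $g_j\in S'$, then by (G5) and (G2), $\gamma_g$ passes within $L+4$ of the orbit point of each partial product. Thus $g$ determines $g_1$, and inductively every $g_j$. By (G4), $\int_{\gamma_g}(\omega_F^r)^\beta\le m(E+C')$, where $C'$ depends only on $L$ and $|f|$. There are $(\#S')^m$ such elements, each with $|g|\le m(R+1+|f|)$. Let $m\to\infty$.
\end{proof}

\begin{definition}
A section $F$ is \emph{$\eta$-flat} if, for infinitely many $R$, there is $S=S^{-1}\subset\Sh_R$ with
\[
\#S\ge e^{(\delta_0-\eta)R}\quad\text{and}\quad\int_{\gamma_g}\omega^r_F\le\eta R\ \text{ for all }g\in S.
\]
\end{definition}

\begin{lemma}\label{flat}
If $\K_r(\Gamma)<\eta<\delta_0$, then there is an $\eta$-flat $\Gamma$-section.
\end{lemma}

\begin{proof}
Choose $F$ and $\eta'<\eta$ with $P(-\omega_F^r)>\delta_0-\eta'>0$. For infinitely many $R$, the sum of $\exp(-\int_{\gamma_g}\omega^r_F)$ over $\Sh_R$ exceeds $e^{(\delta_0-\eta')R}$. The terms whose integral exceeds $\eta R$ contribute at most $e^{(\delta_0-\eta+o(1))R}$. The remaining $g$ form the required symmetric set.
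\end{proof}

\section{Statement of main results}

Theorem \ref{main} will follow from three statements about finite sets of geodesics.

\begin{theorem}\label{tech}
Let $r\ge2$ and $\Gamma\le\Gamma_0$.
\begin{enumerate}[(i)]
\item Let $\delta_0<s\le\delta_0+1$, and let $S=S^{-1}\subset\Gamma\cap\Sh_R$ be non-empty. There is a $\Gamma$-section $F$ with
\[
\frac1{\#S}\sum_{g\in S}\int_{\gamma_g}(\omega_F^r)^2\le C\Big(1+\log\frac{\sum_{g\in\Gamma_0}e^{-s|g|}}{\sum_{g\in S}e^{-s|g|}}\Big).
\]
\item Suppose that $\K_r(\{1\})\ge\kappa_0>0$. There are $\eta_0\in(0,\kappa_0)$ and $C_1$, depending only on $X,r,\kappa_0$, such that if an $\eta$-flat $\Gamma$-section exists with $0<\eta\le\eta_0$, then $\delta_0-\delta_\Gamma\le C_1\eta$.
\item For each $\epsilon>0$ there is $\eta\in(0,\epsilon)$, depending only on $X$ and $\epsilon$, such that if an $\eta$-flat $\{1\}$-section exists, then $\delta_0<h_X/2+\epsilon$.
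\end{enumerate}
\end{theorem}

We also show that Theorem \ref{main} is optimal.

\begin{proposition}\label{sharp}
Let $X$ be the hyperbolic plane, so that $h_X=1$.
\begin{enumerate}[(i)]
\item For each $\beta\in\{1,2\}$ there are $\Gamma_0$, $r$ and $\Gamma_n\unlhd\Gamma_0$ such that $\K_r(\{1\})>0$ and $0<\delta_0-\delta_{\Gamma_n}\asymp\K_r(\Gamma_n)^\beta\to0$.
\item There is $\Gamma_0$ with $\delta_0=1/2$ and $\K_r(\{1\})=0$ for every $r$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{deduce}

In this section we assume Theorem \ref{tech}.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Write $\Delta=\delta_0-\delta_\Gamma$. We prove that
\begin{equation}\label{square}
\inf_F\big(\delta_0-P(-(\omega_F^r)^2)\big)\le C\Delta\quad\text{and}\quad\K_r(\Gamma)\le C\sqrt\Delta.
\end{equation}
If $\delta_\Gamma=0$, both follow from $P\ge0$ and $\delta_0\le h_X$. Otherwise fix $\epsilon\in(0,1)$ and put $s=\delta_0+\epsilon$. For arbitrarily large $R$, the set $S=\Gamma\cap\Sh_R$ has at least $e^{(\delta_\Gamma-\epsilon)R}$ elements. Theorem \ref{tech}(i) at scale $r+1$ then gives $F$ such that at least half of the $g\in S$ satisfy
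\[
\int_{\gamma_g}(\omega_F^{r+1})^2\le C(\Delta+3\epsilon)R,\quad\text{and hence}\quad\int_{\gamma_g}\omega_F^{r+1}\le C\sqrt{\Delta+3\epsilon}\,R.
\]
Apply Lemma \ref{concat}, and let $R\to\infty$ and then $\epsilon\to0$. Since $\Delta\le h_X$, this gives \eqref{square}.

(ii) Assume (a) and take $\kappa_0=\K_r(\{1\})\le\delta_0$. If $\K_r(\Gamma)<\eta_0$, then Lemma \ref{flat} and Theorem \ref{tech}(ii) give $\Delta\le C_1\K_r(\Gamma)$. Otherwise $\Delta\le h_X\le(h_X/\eta_0)\K_r(\Gamma)$. This proves (b). Together with (i), (b) implies (c). Taking $\mathcal N=\{\{1\}\}$ in (c) gives (a).

(iii) Take $\epsilon=\delta_0-h_X/2$ in Theorem \ref{tech}(iii). There is no $\eta$-flat $\{1\}$-section, so $\K_r(\{1\})\ge\eta$ by Lemma \ref{flat}. Now argue as in (ii) with $\kappa_0=\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
Choose $K$ and $s$ with $\delta_{G_K}<s<\delta_0$. We may assume that $o\in K\subset B(o,D)$. Put $U=GB(o,D+1)$ and $E=\{h\in G:|h|\le2D+1\}$.

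Given $g\in\Gamma_0$ with $|g|>0$, put $t_0=0$. Let $t_{j+1}$ be the first time, not before $\min(t_j+1,|g|)$, at which $\gamma_g$ is in $GK$, and stop when $t_m=|g|$. Choose $g_j\in G$ with $\gamma_g(t_j)\in g_jK$, $g_0=1$ and $g_m=g$. Considering the last visit to $GK$ up to time $t_j+1$ shows that $h_j=g_j^{-1}g_{j+1}\in EG_K$. Also $|g|\ge\sum_j(|h_j|-2D)$, and $\gamma_g$ spends time at least $m-1$ in $U$. Hence
\[
\sum_{|g|>0}\exp\Big(-s|g|-\lambda\int_{\gamma_g}\one_U\Big)\le e^\lambda\sum_{m\ge1}\Big(e^{2Ds-\lambda}\sum_{h\in EG_K}e^{-s|h|}\Big)^m<\infty
\]
for some $\lambda\ge2$, and so $P(-\lambda\one_U)\le s$. By H\"older's inequality $P$ is convex. Therefore $\delta_0-P(-u\one_U)\ge u(\delta_0-s)/\lambda$ for $0\le u\le2$.

Let $r>D+2+\max_A|a|$. If $x\in B(go,D+1)$ with $g\in G$, then $B(x,r)$ contains $go$ and the points $(gag^{-1})go$, $a\in A$. So every $\Gamma$-section has $\omega^r_F(x)\ge\kappa_{gAg^{-1}}(\Gamma)=\kappa_A(g^{-1}\Gamma g)$. Thus
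\begin{equation}\label{compare}
\K_r(\Gamma)\ge\frac{\delta_0-s}{\lambda}\inf_{g\in G}\kappa_A(g^{-1}\Gamma g).
\end{equation}
Theorem \ref{main}(i) now gives the stated inequality and the ``if'' direction. Taking $A$ to generate a non-abelian free group in \eqref{compare} gives $\K_r(\{1\})>0$ for large $r$.

Fix such an $r$, and suppose that $\inf_{\mathcal N}\kappa_A=0$ for every finite $A$. Almost invariant vectors may be taken non-negative. By \eqref{Fv}, for each $R$ there are then $\Gamma\in\mathcal N$ and a $\Gamma$-section with $\int_{\gamma_g}\omega_F^{r+1}\le1$ on $\Sh_R$. Lemma \ref{concat} gives $\inf_{\mathcal N}\K_r=0$, and Theorem \ref{main}(ii) gives $\sup_{\mathcal N}\delta_\Gamma=\delta_0$.
\end{proof}

\begin{remark}\label{cc}
If $\Gamma_0=\langle A\rangle$ is convex cocompact, the $\gamma_g$ stay a bounded distance from $\Gamma_0o$. Then \eqref{Fv} and \eqref{compare} give $\K_r(\Gamma)\asymp\kappa_A(\Gamma)$ for each large $r$, uniformly in $\Gamma$.
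\end{remark}

\section{Proof of Theorem \ref{tech}(i)}

Inside distances and Gromov products we write $a$ for $ao$ when $a\in\Gamma_0$. Let $Q$ be the finite measure $Q(y)=e^{-s|y|}$ on $\Gamma_0$. We first show that, seen from one end of a geodesic, the local density of $S$ hardly depends on the test function used to measure it.

\begin{lemma}\label{mart}
Let $\rho>0$ and $Y(x)=\{y\in\Gamma_0:(o|y)_x\le\rho\}$. There are a function $u:X\to[0,1]$ and a Borel function $\varepsilon\ge0$ on $X$ with
\[
\int_X\varepsilon^2\,d\mathrm{Vol}\le C(X,\rho)\,Q(S)\log\frac{Q(\Gamma_0)}{Q(S)}
\]
such that the following holds for every $x$. If $\zeta:\Gamma_0\to[0,1]$ vanishes off $Y(x)$ and $|\zeta(y)-\zeta(y')|\le\varrho_x(y,y')$ for all $y,y'$, then
\[
\big|\,\|\zeta\one_S\|_{L^2(Q)}-u(x)\|\zeta\|_{L^2(Q)}\big|\le\varepsilon(x).
\]
\end{lemma}

\begin{proof}
Constants may depend on $\rho$. By homogeneity we may normalise $Q$ to be a probability measure. Let $y$ have law $Q$. We reveal $y$ gradually, with some noise.

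Write $\mathrm{pr}_k(v)$ for the point of $[o,v]$ at distance $10k$ from $o$. Define $v_k\in\Gamma_0\sqcup Z$, for $k\ge0$, by downward induction. If $10k>|y|$, put $v_k=y$. Otherwise choose $v_k$ uniformly among the points of $Z$ at distance at most $4$ from $\mathrm{pr}_k(v_{k+1})$. By (G2) and induction this is well defined, and
\begin{equation}\label{track}
d(v_k,\mathrm{pr}_k(y))\le7\quad\text{whenever }10k\le|y|.
\end{equation}
The rule producing $v_k$ depends only on $k$ and $v_{k+1}$. So the martingale
\[
p_k=\mathbb P(y\in S\mid v_0,\dots,v_k)
\]
is, at time $k$, a function of $v_k$ alone. It is eventually equal to $\one_S(y)$. Put $p_k=Q(S)$ for $k<0$, and $d_k=\sqrt{p_{k+1}}-\sqrt{p_k}$. From $(\sqrt\alpha-\sqrt\beta)^2\le\alpha\log(\alpha/\beta)-\alpha+\beta$ we get
\begin{equation}\label{entropy}
\sum_k\E d_k^2\le\sum_k\E(p_{k+1}\log p_{k+1}-p_k\log p_k)=-Q(S)\log Q(S).
\end{equation}
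Fix $x$ and $\zeta$, and put
\[
n=n(x)=\Big\lfloor\frac{d(o,x)-\rho}{10}\Big\rfloor,\qquad e_k(x)=\|d_k\one_{Y(x)}(y)\|_2,\qquad M_k=\E(p_k\zeta(y)^2).
\]

\emph{The first scale.} Suppose that $n\ge1$, and fix $z\in Z$ within $1$ of $\mathrm{pr}_{n-1}(x)$. If $y\in Y(x)$ then $(x|y)_o\ge10n$, so $d(v_n,\mathrm{pr}_n(x))\le10$ by (G2) and \eqref{track}. By (G2) again, $d(\mathrm{pr}_{n-1}(v_n),z)\le4$. Thus $\mathbb P(v_{n-1}=z\mid y,v_n)\ge1/C$ when $y\in Y(x)$. Let $u(x)^2$ be the value of $p_{n-1}$ on $\{v_{n-1}=z\}$, or $0$ if this event is null. If $n\le0$, put $u(x)^2=Q(S)$. In both cases
\[
\big|\sqrt{M_n}-u(x)\|\zeta\|_2\big|\le\|(\sqrt{p_n}-u(x))\one_{Y(x)}(y)\|_2\le Ce_{n-1}(x).
\]

\emph{The finer scales.} For $k\ge\max(n,0)$, let $\zeta_k$ be the infimum of $\zeta(y')$ over all $y'$ which can produce the observed $v_k$. For such $y'\ne y$, \eqref{track} gives $(y|y')_o\ge10k-7$, and so $\varrho_x(y,y')\le Ce^{n-k}$. Hence
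\[
0\le\zeta(y)^2-\zeta_k^2\le Ce^{n-k}\zeta(y).
\]
This also holds for $n\le k<0$ with $\zeta_k=0$, since $n$ is bounded below. The martingale property and Cauchy--Schwarz give
\[
|M_{k+1}-M_k|=\big|\E\big((p_{k+1}-p_k)(\zeta(y)^2-\zeta_k^2)\big)\big|\le Ce^{n-k}e_k(x)\big(\sqrt{M_{k+1}}+\sqrt{M_k}\big).
\]
So $|\sqrt{M_{k+1}}-\sqrt{M_k}|\le Ce^{n-k}e_k(x)$. Since $M_k\to\|\zeta\one_S\|_2^2$, we may take $\varepsilon(x)=C\sum_{k\ge n-1}e^{n-k}e_k(x)$.

Finally, $\varepsilon(x)^2\le C\sum_{k\ge n-1}e^{n-k}e_k(x)^2$. For fixed $y$ and $m$, the set of $x$ with $y\in Y(x)$ and $n(x)=m$ has bounded diameter by (G2), and hence bounded volume. By Fubini, $\int\varepsilon^2\le C\sum_k\E d_k^2$, and \eqref{entropy} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}(i)]
Put $D=2r+3$, $\sigma=e^{-D}$ and $\tau=\sigma^2/16$. Take $u,\varepsilon$ from Lemma \ref{mart} with $e^{-\rho}=\sigma/4$, and put $\varepsilon_\Gamma(x)^2=\sum_{a\in\Gamma}\varepsilon(a^{-1}x)^2$.

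A \emph{cone} with vertex $w$ is a pair $c=(w,z)\in X\times X$. For $b\in\Gamma_0$ put
\[
\chi_c(b)=\min\{1,\max\{0,2-\varrho_w(z,b)/\tau\}\},\qquad m_c(b)=\chi_c(b)^2e^{-sd(w,b)},
\]
and let $M(c)=\sum_{b\in\Gamma_0}m_c(b)$. A \emph{box} with vertex $w$ is a pair of cones $(w,z_1),(w,z_2)$ with $w\in[z_1,z_2]$. For any two cones put
\[
V(c,c')=\Big(\sum_{a\in\Gamma}\sum_{b\in aS}m_c(a)m_{c'}(b)\Big)^{1/2}\le W(c,c')=\sqrt{M(c)M(c')}.
\]
Both are symmetric in $c,c'$, because $S=S^{-1}\subset\Gamma$. In Steps 1 and 2 we fix $x\in X$ and consider only cones with vertex in $B(x,D)$.

\emph{Step 1: changing one end.} Call $c=(w,z)$ and $c'=(w',z')$ \emph{transverse} if $\varrho_x(z,z')\ge\sigma/2$. Suppose that they are, and that $a\in\Gamma$ has $\chi_c(a)>0$. By (G1), $\varrho_x(a,b)\ge\sigma/4$ whenever $\chi_{c'}(b)>0$. Consequently $m_{c'}(b)=e^{sd(a,x)}\zeta(b)^2e^{-sd(a,b)}$, where
\[
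\zeta(b)=e^{s(d(a,w')-d(a,x))/2}\,\chi_{c'}(b)\,\max\{\varrho_{w'}(a,b),\sigma^2/4\}^s.
\]
By (G1) and $s\le h_X+1$, we have $\zeta\le C$ and $|\zeta(b)-\zeta(b')|\le C\varrho_x(b,b')$. Lemma \ref{mart}, applied at $a^{-1}x$ to $\zeta(a\,\cdot)/C$, gives
\[
\Big|\Big(\sum_{b\in aS}m_{c'}(b)\Big)^{1/2}-u(a^{-1}x)\sqrt{M(c')}\Big|\le Ce^{sd(a,x)/2}\varepsilon(a^{-1}x).
\]
Take norms in $\ell^2(\Gamma,m_c)$ and use $m_c(a)e^{sd(a,x)}\le C$. We obtain
\begin{equation}\label{oneend}
|V(c,c')-\bar u(c)W(c,c')|\le C\varepsilon_\Gamma(x),
\end{equation}
where $\bar u(c)^2=M(c)^{-1}\sum_{a\in\Gamma}m_c(a)u(a^{-1}x)^2$, and $\bar u(c)=0$ if $M(c)=0$. By symmetry, transverse cones also satisfy
\begin{equation}\label{twoends}
|\bar u(c)-\bar u(c')|\,W(c,c')\le C\varepsilon_\Gamma(x).
\end{equation}

\emph{Step 2: comparing boxes.} Choose a box $(c_3,c_4)$ for which $W$ is at least half its supremum over boxes, and put $\lambda(x)=\bar u(c_3)$. Let $(c_1,c_2)$ be any box. Write $c_j=(w_j,z_j)$ and $W_{ij}=W(c_i,c_j)$.

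We have $\varrho_x(z_1,z_2),\varrho_x(z_3,z_4)\ge\sigma$. So if either $(c_1,c_3)$ or $(c_2,c_4)$ is not transverse, (G1) shows that both $(c_1,c_4)$ and $(c_2,c_3)$ are. After exchanging $c_1$ and $c_2$ if necessary, $(c_1,c_3)$ and $(c_2,c_4)$ are therefore transverse. Since
\[
W_{13}W_{24}=W_{12}W_{34}\ge W_{12}^2/2,
\]
the transverse pairs with $W\ge W_{12}/2$ connect all four cones. Now \eqref{oneend} and \eqref{twoends} give
\begin{equation}\label{boxes}
|V(c_1,c_2)-\lambda(x)W(c_1,c_2)|\le C\varepsilon_\Gamma(x).
\end{equation}

\emph{Step 3: functions on $X$.} Let $V(y)$ and $W(y)$ be the suprema of $V$ and $W$ over boxes with vertex in $B(y,r+2)$. They are finite and lower semicontinuous, $V$ is $\Gamma$-invariant, and $W$ is $\Gamma_0$-invariant. A pair $(a,b)$ contributing to a box with vertex $w$ has $\varrho_w(a,b)\ge1/2$, so $V$ is supported in a bounded neighbourhood of $\Gamma o$. By \eqref{boxes},
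\begin{equation}\label{VW}
|V(y)-\lambda(x)W(y)|\le C\varepsilon_\Gamma(x)\quad\text{for }y\in B(x,r+1).
\end{equation}

Let $\gamma_g^*$ be $\gamma_g$ with length $\ell=3-\log\tau$ removed from each end. Put $N(x)=Q\{g\in S:d(x,\gamma_g^*)<1\}$. We claim that
\begin{equation}\label{occupation}
\sum_{a\in\Gamma}N(a^{-1}x)\le CV(y)^2\quad\text{for }y\in B(x,r+1).
\end{equation}
The left side is a sum of terms $e^{-sd(a,b)}$ with $a\in\Gamma$ and $b\in aS$. Each term gives a box: its vertex $w$ lies on $[a,b]\cap B(x,1)$, and $z_1,z_2$ lie at distance $\ell$ from $w$ towards $a,b$. By (G3) we can select boundedly many of these boxes so that every pair $(z_1,z_2)$ is within $1$, in each coordinate, of a selected pair. The corresponding selected box $(c_1,c_2)$ has $\chi_{c_1}(a)=\chi_{c_2}(b)=1$, by the choice of $\ell$. Thus $m_{c_1}(a)m_{c_2}(b)\ge e^{-4s}e^{-sd(a,b)}$, which proves the claim.

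\emph{Step 4: the section.} The vector $\mathbf V(y)=(V(g^{-1}y))_{g\Gamma}$ is finitely supported and equivariant in $y$. Put $F=\mathbf V/\|\mathbf V\|$ where $\mathbf V\ne0$, and let $F$ equal any fixed section elsewhere. Write
\[
\bar N(x)=\sum_{g\in\Gamma_0}N(g^{-1}x),\qquad\bar\varepsilon(x)^2=\sum_{g\in\Gamma_0}\varepsilon(g^{-1}x)^2.
\]
Apply \eqref{VW} and \eqref{occupation} in each coordinate. As $W$ is $\Gamma_0$-invariant, the vectors $\mathbf V(y)$, $y\in B(x,r+1)$, are within $C\bar\varepsilon(x)$ of non-negative multiples of a single vector. Their squared norms are at least $\bar N(x)/C$. Therefore
\[
\bar N(x)\,\omega_F^{r+1}(x)^2\le C\bar\varepsilon(x)^2.
\]
Integrating over a fundamental domain for $\Gamma_0$ and unfolding gives the second inequality in
\[
\sum_{g\in S}Q(g)\int_{\gamma_g^*}(\omega^r_F)^2\le C\int_XN\,(\omega_F^{r+1})^2\le C\int_X\varepsilon^2\le CQ(S)\log\frac{Q(\Gamma_0)}{Q(S)}.
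\]
The first follows by averaging over unit balls centred on $\gamma_g^*$. The weights $Q(g)$, $g\in S$, agree up to a factor $e^s$, and the removed ends contribute at most $C$ to each integral. This completes the proof.
\end{proof}

\section{Auxiliary lemmas}\label{aux}

A \emph{conformal density} of dimension $t$ is a family $(\nu_x)_{x\in X}$ of non-zero finite measures on $\partial X$ with
\begin{equation}\label{conformal}
\frac{d\nu_y}{d\nu_x}(\xi)=e^{-td(x,y)}\varrho_x(y,\xi)^{-2t}.
\end{equation}
Every discrete group $\Gamma$ has an equivariant conformal density of dimension $\delta_\Gamma$. For non-elementary groups this is Patterson's construction \cite{PPS}. For elementary groups, use a Dirac mass at the fixed point in the parabolic case, and an invariant measure otherwise.

Write $\|\cdot\|_1$ for total variation and $\hat\nu_x=\nu_x/\|\nu_x\|_1$. The \emph{spread}
\[
\spread_\nu(x)=\inf_{z\in X}\int\varrho_x(z,\xi)\,d\hat\nu_x(\xi)\in[0,1]
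\]
is at least $\frac12\iint\varrho_x\,d\hat\nu_x\,d\hat\nu_x$ by (G1). So it is positive unless $\hat\nu_x$ is a Dirac mass. For $\sigma>0$ define the \emph{shadow}
\[
O^\sigma_x(y)=\{\xi\in\partial X:\varrho_y(x,\xi)\ge\sigma\}=\{\xi\in\partial X:\varrho_x(y,\xi)\le e^{-d(x,y)}/\sigma\}.
\]

\begin{lemma}\label{spread}
Let $\nu$ have dimension $t\in[0,h_X]$. Then:
\begin{enumerate}[(1)]
\item $\|\nu_y\|_1\le e^{td(x,y)}\|\nu_x\|_1$ and $\spread_\nu(y)\le e^{(1+2t)d(x,y)}\spread_\nu(x)$;
\item $\|\hat\nu_y-\hat\nu_x\|_1\le C\spread_\nu(x)$ if $d(x,y)\le r$;
\item $\spread_\nu(y)-\sigma\le e^{td(x,y)}\nu_x(O_x^\sigma(y))/\|\nu_y\|_1\le\sigma^{-2t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side $\phi$ of \eqref{conformal} lies between $e^{-td(x,y)}$ and $e^{td(x,y)}$, which gives (1). If $d(x,y)\le r$, then $|\phi(\xi)-\phi(z)|\le C\varrho_x(z,\xi)$ for all $z\in X$, by (G1). So $\phi$ is within $C\spread_\nu(x)$ of its mean in $L^1(\hat\nu_x)$, which gives (2). For (3), observe that $\spread_\nu(y)\le\sigma+\hat\nu_y(O^\sigma_x(y))$, and use \eqref{conformal} with $x$ and $y$ exchanged.
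\end{proof}

\begin{lemma}\label{boundary}
Let $\Theta$ be a $\Gamma_0$-equivariant Borel map from $X$ to the probability measures on $\partial X$, and let $\epsilon>0$. There is a $\{1\}$-section $F_0$ such that, for all $x$,
\[
\omega^r_{F_0}(x)^2\le\epsilon+\sup_{y,z\in B(x,r)}\|\Theta_y-\Theta_z\|_1.
\]
\end{lemma}

\begin{proof}
Let $\beta_y$ be the probability measure on $X$ with density proportional to $\max\{0,1-d(y,\cdot)\}$. It is Lipschitz in $y$ for $\|\cdot\|_1$. Let $U_{x,\xi}$ be the average of $\beta_y$ over the first $T$ units of the ray $[x,\xi)$. By (G4), $\|U_{y,\xi}-U_{z,\xi}\|_1\le C/T$ if $d(y,z)\le2r$. Take a Borel fundamental domain $\mathcal D$ for $\Gamma_0$, and put $F_0(x)(g)^2=\int U_{x,\xi}(g\mathcal D)\,d\Theta_x(\xi)$. Then
\[
\|F_0(y)-F_0(z)\|^2\le\|F_0(y)^2-F_0(z)^2\|_1\le C/T+\|\Theta_y-\Theta_z\|_1.\qedhere
\]
\end{proof}

We now fix notation for the next two sections. Let $F$ be an $\eta$-flat $\Gamma$-section, with $R$ and $S$ as in the definition. Terms $o(1)$ tend to zero as $R\to\infty$ with everything else fixed. For $g\in S$ and $0\le n\le R$, put $x_n=\gamma_g(n|g|/R)$ and choose $z_n\in Z\cap B(x_n,1)$. For a fixed integer $k\ge1$, let
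\[
J_k=\{n\in\mathbb Z:\sqrt R\le n\le R-k-\sqrt R\},
\]
and let $\E$ be the average over $(g,n)\in S\times J_k$. For bounded quantities, changing the range $J_k$ or shifting $n$ by a fixed amount changes $\E$ by $o(1)$. Let $q=q(g,n)$ be the conditional probability of the value of $z_{n+k}$ given that of $z_n$, for $g$ uniform in $S$.

Reversal of geodesics gives an involution of $S\times J_k\times\Gamma_0/\Gamma$,
\begin{equation}\label{flip}
\iota(g,n,i)=(g^{-1},R-k-n,g^{-1}i).
\end{equation}
It replaces $(x_n,x_{n+k},i)$ by the $g^{-1}$-translate of $(x_{n+k},x_n,i)$.

\begin{lemma}\label{sample}
With this notation:
\begin{enumerate}[(1)]
\item $\E\|F(x_{n+k})-F(x_n)\|\le k\eta+o(1)$ and $\E\|F(z_n)-F(x_n)\|\le\eta+o(1)$.
\item $\E(-\log q)\ge k(\delta_0-\eta)-o(1)$.
\item Let $w\ge0$ on $Z\times Z$. Suppose that $\sum_{z'}w(z,z')\le B$ for all $n$ and $z$, where $z'$ runs over the values of $z_{n+k}$ which occur with $z_n=z$. Then $\E(w(z_n,z_{n+k})/q)\le B$.
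\end{enumerate}
\end{lemma}

\begin{proof}
Both $\|F(x_{n+1})-F(x_n)\|$ and $\|F(z_n)-F(x_n)\|$ are at most $\int_{[x_n,x_{n+1}]}\omega_F^r$, since $r\ge2$. This gives (1).

For fixed $n$, the average of $-\log q$ is the conditional Shannon entropy $\mathsf H(z_{n+k}\mid z_n)$. Split $J_k$ into $k$ progressions of difference $k$. Along one of them, $n_0,n_0+k,\dots,n_1-k$, these entropies sum to at least $\mathsf H(z_{n_1})-\mathsf H(z_{n_0})$. The variable $z_{n_0}$ takes $e^{O(\sqrt R)}$ values, and each value of $z_{n_1}$ comes from $e^{O(\sqrt R)}$ elements $g$. So the sum is at least $\log\#S-o(R)$, which gives (2). Part (3) follows by conditioning on $n$ and $z_n$.
\end{proof}

\section{Proof of Theorem \ref{tech}(ii)}

Let $\mu$ be a $\Gamma_0$-equivariant density of dimension $\delta_0$, and let $\nu$ be a $\Gamma$-equivariant density of dimension $\delta_\Gamma$. For $i=h\Gamma$ put $\nu^i_x=h_*\nu_{h^{-1}x}$. We shall compare $\mu$ and $\nu^i$ in both directions along segments of length about $1/\eta$. For this we need both densities to be spread out at both ends.

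\emph{Step 1: the densities are often spread out.} Let $\epsilon>0$, and put
\[
\theta(x)=\min\{1,\epsilon\,d(x,\{\spread_\mu\ge\epsilon\})\},
\]
with $\theta=1$ if that set is empty. Call $(x,i)$ \emph{good} if $\spread_\mu$ and $\spread_{\nu^i}$ are at least $2\sigma$ on $B(x,1)$. By Lemma \ref{spread}(1) we can choose $\sigma=\sigma(X,\epsilon)\le e^{-4}$ with this property: if $\theta(x)<1$ and $\spread_{\nu^i}(x)\ge\epsilon$, then $(x',i)$ is good for all $x'\in B(x,2)$. Put $H(x)(i)=F(x)(i)$ if $(x,i)$ is good, and $H(x)(i)=0$ otherwise. The map $H$ is equivariant, and so is
\[
\Theta_x=\theta(x)\hat\mu_x+(1-\theta(x))\sum_iF(x)(i)^2\,\hat\nu^i_x.
\]
For $y\in B(x,r)$, Lemma \ref{spread}(2) bounds $\|\Theta_y-\Theta_x\|_1$ by
\[
2r\epsilon+2\omega_F^r(x)+C\theta(x)\spread_\mu(x)+C(1-\theta(x))\sum_iF(x)(i)^2\spread_{\nu^i}(x).
\]
Here $\theta(x)\spread_\mu(x)\le\epsilon$. If $x\in[x_n,x_{n+1}]$ and $\theta(x)<1$, the last sum is at most $\epsilon+2\omega^r_F(x)+\|H(x_n)\|^2$. Lemma \ref{boundary} therefore gives a $\{1\}$-section $F_0$, independent of $R$, with
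\[
\omega_{F_0}^r(x)^2\le C\big(\epsilon+\omega_F^r(x)+\|H(x_n)\|^2\big)\quad\text{for }x\in[x_n,x_{n+1}].
\]

By hypothesis $P(-\omega_{F_0}^r)\le\delta_0-\kappa_0$. So, by Jensen's inequality, the average over $S$ of $R^{-1}\int_{\gamma_g}\omega^r_{F_0}$ is at least $\kappa_0-\eta-o(1)$. Cauchy--Schwarz now gives
\[
(\kappa_0-\eta)^2\le C\big(\epsilon+\eta+\E\|H(x_n)\|^2\big)+o(1),
\]
with $C$ independent of $\epsilon$. Fix $\epsilon$ small, and take $\eta_0$ small, in terms of $X,r,\kappa_0$. Then
\begin{equation}\label{alpha}
\E\|H(x_n)\|^2\ge\alpha-o(1)
\end{equation}
for some $\alpha=\alpha(X,r,\kappa_0)\in(0,1)$. From now on constants may depend on $\kappa_0$, and we decrease $\eta_0$ as needed.

\emph{Step 2: two good ends.} Let $T=\lfloor\alpha/(2\eta)\rfloor$. Since $\langle H(x),F(x)\rangle=\|H(x)\|^2$, Lemma \ref{sample}(1) and \eqref{alpha} give
\[
\E\Big\|\frac1T\sum_{j=0}^{T-1}H(x_{n+j})\Big\|\ge\frac1T\sum_{j=0}^{T-1}\E\langle H(x_{n+j}),F(x_n)\rangle\ge\frac\alpha2-o(1).
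\]
On squaring, the mean of $\E\langle H(x_{n+j}),H(x_{n+j'})\rangle$ over $0\le j,j'<T$ is at least $\alpha^2/4-o(1)$. For small $\eta_0$, the pairs with $|j-j'|<\alpha^2T/24$ have proportion at most $\alpha^2/10$. So for each large $R$ there is $k$ with
\begin{equation}\label{k}
3\le\alpha^2T/24\le k\le T,\qquad\E\langle H(x_n),H(x_{n+k})\rangle\ge\alpha^2/8.
\end{equation}
Pass to a subsequence of $R$ on which $k$ is constant. Let $\mathbb M$ be the measure on $S\times J_k\times\Gamma_0/\Gamma$ with weights $H(x_n)(i)H(x_{n+k})(i)/(\#S\,\#J_k)$. It is invariant under \eqref{flip} and has mass at least $\alpha^2/8$.

\emph{Step 3: comparison with $q$.} Write $O_x(y)=O_x^\sigma(y)$, and put
\[
w=\frac{\mu_o(O_o(z_{n+k}))}{\mu_o(O_o(z_n))},\qquad w_i=\hat\nu^i_{z_n}(O_{z_n}(z_{n+k})).
\]
Let $\sigma'=\spread_\mu(o)/2$, which is positive because $\Gamma_0$ is non-elementary. We have $\varrho_o(z_m,go)\le e^{2-d(o,z_m)}$. So for large $R$ and $m\le R-\sqrt R$, (G1) gives $O^{\sigma'}_o(go)\subset O_o(z_m)$. By Lemma \ref{spread}(3), $\hat\mu_o(O_o(z_m))\ge\sigma'e^{-\delta_0(R+1)}$. Thus $w$ is defined and positive. Telescoping along the $k$ progressions in $J_k$ gives $\E(-\log w)\le k\delta_0+o(1)$. With Lemma \ref{sample}(2),
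\[
\E\log(q/w)\le k\eta+o(1)\le1.
\]

Since $\varrho_o(z_n,z_{n+k})\le e^{3-d(o,z_n)}$, $k\ge3$ and $\sigma\le e^{-4}$, (G1) also gives $O_o(z_{n+k})\subset O_o(z_n)$. By (G2) and (G3), the shadows $O_x(z')$, for $z'\in Z$ with $d(x,z')$ in an interval of length $5$, have bounded overlap. Lemma \ref{sample}(3) therefore yields
\[
\E(w/q)\le C,\qquad\E\sum_iF(z_n)(i)^2\,w_i/q\le C.
\]
The first bound gives $\E\log^+(q/w)\le\E\log(q/w)+\E(w/q)\le C$. Hence, for $L>0$,
\[
\mathbb M\{q/w>e^L\}\le C/L.
\]
Next let $I=I(g,n)=\{i:w_i/q>e^L\}$. The second bound and Lemma \ref{sample}(1) give
\[
\mathbb M\{w_i/q>e^L\}\le\E\|\one_IF(x_n)\|\le\E\|\one_IF(z_n)\|+2\eta\le Ce^{-L/2}+2\eta.
\]
Choose $L$ large and $\eta_0$ small, depending only on $X,r,\kappa_0$. Then
\begin{equation}\label{tail}
\mathbb M\{w_i/w>e^{2L}\}<\alpha^2/16.
\end{equation}

\emph{Step 4: reversal.} Put
\[
\Xi(g,n,i)=\log\frac{\|\nu^i_{x_{n+k}}\|_1}{\|\mu_{x_{n+k}}\|_1}-\log\frac{\|\nu^i_{x_n}\|_1}{\|\mu_{x_n}\|_1}.
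\]
On the support of $\mathbb M$, both $(x_n,i)$ and $(x_{n+k},i)$ are good. There, Lemma \ref{spread}(1) and (3) give
\[
\log(w_i/w)\ge(\delta_0-\delta_\Gamma)k+\Xi-C.
\]
Since $\Xi\circ\iota=-\Xi$, the set $\{\Xi\ge0\}$ has mass at least $\alpha^2/16$. By \eqref{tail} it contains a point of the support with $w_i/w\le e^{2L}$. So $(\delta_0-\delta_\Gamma)k\le2L+C$. By \eqref{k}, $k\ge1/(C\eta)$, and the result follows.\qed

\section{Proof of Theorem \ref{tech}(iii)}

We use the notation of Section \ref{aux} with $\Gamma=\{1\}$, so that $i\in\Gamma_0$. Constants depend only on $X$ and $\epsilon$. Put $t=(h_X+\epsilon)/2$, fix $h\in(h_X,2t)$, and let
\[
b_i(z,z')=d(io,z')-d(io,z),\qquad w_i(z,z')=e^{-tk-tb_i(z,z')}.
\]
Fix $z$ and $i$, and consider the $z'\in Z$ with $k-2\le d(z,z')\le k+3$. Those with $j\le(z'|io)_z<j+1$ lie in a ball of radius $k-j+6$, by (G2), and satisfy $w_i(z,z')\le Ce^{-2t(k-j)}$. Hence
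\[
\sum_{z'}w_i(z,z')\le C\sum_{j\le k+3}e^{(h-2t)(k-j)}\le C.
\]
By Lemma \ref{sample}(3), $\E\sum_iF(z_n)(i)^2w_i(z_n,z_{n+k})/q\le C$. Jensen's inequality gives
\[
\E(-\log q)\le tk+C+t\,\E\sum_iF(z_n)(i)^2\,b_i(z_n,z_{n+k}).
\]
By Lemma \ref{sample}(1) and $|b_i|\le k+3$, the last average is within $2+Ck^2\eta+o(1)$ of
\[
\E\sum_iF(x_n)(i)F(x_{n+k})(i)\,b_i(x_n,x_{n+k}).
\]
This vanishes, since the summand changes sign under \eqref{flip}. Lemma \ref{sample}(2) now gives $\delta_0\le t+C/k+Ck\eta$. Choosing $k$ large and then $\eta$ small makes the right side less than $h_X/2+\epsilon$.\qed

\section{Proof of Proposition \ref{sharp}}

In this section constants may depend on the example.

\emph{The exponent $2$.} Let $\Gamma_0=\langle A\rangle$ be a closed hyperbolic surface group. It surjects onto the free group of rank two, and hence onto
\[
Q_n=\langle a,t\mid[a,t^jat^{-j}]=1,\ 1\le j\le n\rangle.
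\]
Let $\Gamma_n$ be the kernel. The $t^jat^{-j}$ generate a right-angled Artin group in which $a$ and $t^{n+1}at^{-n-1}$ generate a free group of rank two, so $Q_n$ is non-amenable. The $Q_n$ converge as marked groups to the amenable group $\mathbb Z\wr\mathbb Z$. Hence $0<\kappa_A(\Gamma_n)\to0$.

Sunada \cite{Sunada} bounds the bottom of the spectrum of $X/\Gamma_n$ by $C\kappa_A(\Gamma_n)^2$. Once it is below $1/4$, it equals $\delta_{\Gamma_n}(1-\delta_{\Gamma_n})$ and $\delta_{\Gamma_n}>1/2$ \cite{Sullivan}. So $1-\delta_{\Gamma_n}\le C\kappa_A(\Gamma_n)^2$. Remark \ref{cc} and Theorem \ref{main}(i) finish this case.

\emph{The exponent $1$.} Let $G=\langle a,b,t\rangle$ be a Schottky group of rank three, and let $\Gamma_0$ be the kernel of the exponent sum of $t$. It is free on $a_j=t^jat^{-j}$ and $b_j=t^jbt^{-j}$, $j\in\mathbb Z$. Map $\Gamma_0$ onto $\langle a,b\rangle$ by sending $a_j,b_j$ to $a,b$ if $n\mid j$, and to $1$ otherwise. Let $\Gamma_n$ be the kernel.

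Corollary \ref{normal} gives $\K_r(\{1\})>0$ for some $r$ and, with $A=\{a_j,b_j:0\le j<n\}$, it gives $\delta_{\Gamma_n}<\delta_0$. Every finite subset of $\Gamma_0$ lies in a $G$-conjugate of $\Gamma_n$ for all large $n$. So the same corollary, applied to the conjugates of any subsequence, gives $\delta_{\Gamma_n}\to\delta_0$.

Choose, in a Borel and $G$-equivariant way, a nearest orbit point $ht^jo$ to each $x$, where $h\in\Gamma_0$. Put $F_n(x)=\one_{\{h\Gamma_n\}}$. The $\gamma_g$ stay a bounded distance from $Go$. So on them $\omega^r_{F_n}(x)=0$ unless $j$ is within a constant, independent of $n$, of some $j_0\in n\mathbb Z$. In that case $ha_{j_0}h^{-1}$ and $hb_{j_0}h^{-1}$ move $x$ a bounded distance, and their images freely generate $\Gamma_0/\Gamma_n$. Hence there are $r'$ and $C\ge1$, independent of $n$, such that
\[
\omega^r_{F_n}\le C(\omega_F^{r'})^2\quad\text{on every }\gamma_g,\text{ for every $\Gamma_n$-section }F.
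\]
Convexity of $P$ and the first bound in \eqref{square} give $\K_r(\Gamma_n)\le C(\delta_0-\delta_{\Gamma_n})$. Theorem \ref{main}(ii) gives the reverse inequality.

\emph{The threshold.} We use a sparse free product, in the manner of Patterson \cite{Patterson}. For $k\ge k_0$, with $k_0$ large, let $u_k$ be hyperbolic with translation length $\ell_k=e^{-k^2}$. Place its axis so that the point $p_k$ nearest to $o$ has polar coordinates $(k^2+k,1/k)$ about $o$. From
\[
\sinh(|u_k^j|/2)=\cosh(k^2+k)\sinh(|j|\ell_k/2)
\]
we get $\sum_{j\ne0}e^{-|u_k^j|/2}\le Ck^2e^{-k}$ and, for $j\ne0$,
\[
(u_k^jo|p_k)_o\ge\tfrac12(|u_k^j|-|j|\ell_k)\ge k-C.
\]
For $k<k'$ we have $\varrho_o(p_k,p_{k'})\ge1/(Ck^2)$. So (G1) gives $(u_k^jo|u_{k'}^{j'}o)_o\le2\log k+C$ for $j,j'\ne0$. By (G5), a reduced word with syllables $g_l\in\langle u_{k_l}\rangle$ satisfies
\[
|g_1\cdots g_m|\ge\sum_l\big(|g_l|-4\log k_l-C\big).
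\]
The sum of $e^{-|g|/2}$ over reduced words is thus at most $\sum_m(C\sum_{k\ge k_0}k^4e^{-k})^m<\infty$. So the $u_k$ freely generate a discrete group $\Gamma_0$ with $\delta_0\le1/2$.

A fixed proportion of the $u_k^j$ with $e^{k^2}/2\le j\le e^{k^2}$ lie in one set $\Sh_R$, where $R=2k^2+2k+O(1)$. Their geodesics pass a bounded distance from $p_k$. Apart from length $O(k)$ at the ends, their $(r+1)$-neighbourhoods therefore lie in the $(k^2-k)$-neighbourhood $\mathcal T$ of the axis. On $\mathcal T$, $u_k$ has displacement $O(e^{-k})$. By the Margulis lemma, $g\mathcal T\cap\mathcal T=\varnothing$ for $g\notin\langle u_k\rangle$.

On $\mathcal T$, let $\Theta$ be the Dirac mass at a fixed endpoint of the axis. Extend it equivariantly to $\Gamma_0\mathcal T$, and use a normalised Patterson--Sullivan density elsewhere. Lemma \ref{boundary} gives a $\{1\}$-section with $\int\omega_{F_0}^{r+1}=O(k)$ on these geodesics. Lemma \ref{concat} then gives $P(-\omega^r_{F_0})\ge1/2-O(1/k)$. Letting $k\to\infty$ shows that $\delta_0=1/2$ and $\K_r(\{1\})=0$.\qed

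\begin{remark}
When condition (a) fails, returning to the classical distance does not in general restore the criterion. There are lattices $\Gamma_0$ in pinched curvature with a parabolic subgroup $\Pi$ such that $\delta_\Pi=\delta_0$ \cite{DPPS}. By Theorem \ref{main}(i), $\K_r(\Pi)=0$. Let $\xi$ be the fixed point of $\Pi$ and let $F$ be an $\eta$-flat $\Pi$-section. Apply Lemma \ref{boundary} to the measures giving mass $F(x)(g\Pi)^2$ to $g\xi$, and let $\eta\to0$. This gives $\K_r(\{1\})=0$. Since $\Pi$ is amenable, we also have $\kappa_A(\Pi)=\kappa_A(\{1\})$ for every finite $A$. Neither distance distinguishes these two subgroups, although their exponents are $\delta_0$ and $0$.
\end{remark}

\end{document}
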